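\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathbf M}
\newcommand{\Gi}{\mathbf G}
\newcommand{\Q}{\mathbf Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\id}{id}

\title{Folding and the Hammersley-Clifford Theorem on Arbitrary Graphs}
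\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A configuration space is Hammersley-Clifford if every Markov cocycle on it is Gibbs with a nearest neighbour interaction. Chandgotia proved that strong config-folding does not affect this property when the underlying graph is bipartite. We compute the effect of a strong config-fold on an arbitrary graph and deduce that his theorem holds precisely on the locally chordal graphs. We also prove the converse of its main application: $\Hom(\cG,\cH)$ is Hammersley-Clifford for every bipartite graph $\cG$ if and only if each component of $\cH$ folds to a vertex or an edge. If only finite graphs $\cG$ are allowed, the answer is different, and we determine it too.
\end{abstract}

\maketitle

\section{Introduction}

A Markov random field (MRF) on a graph $\cG$ is a random labelling of the vertices in which the labels on a finite set depend on the remaining ones only through the outer boundary of the set. Gibbs states with a nearest neighbour interaction, whose conditional probabilities are normalised products of weights on cliques, are MRFs. The Hammersley-Clifford theorem \cite{HC} gives the converse when the support has a safe symbol. This paper is about the other supports for which the converse holds. As in \cite{C,CM}, we record conditional probabilities by cocycles, and call a space $X$ of configurations Hammersley-Clifford if the quotient $\Q_X$ of its Markov cocycles by its Gibbs cocycles is zero.

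A vertex $a$ of a finite graph $\cH$ folds into a vertex $b$ if every neighbour of $a$ is a neighbour of $b$. Chandgotia \cite{C} introduced an analogue for configuration spaces, called strong config-folding. He proved that it leaves $\Q_X$ unchanged when $\cG$ is bipartite and $X$ is given by nearest neighbour constraints. Consequently the space of homomorphisms $\Hom(\cG,\cH)$ is Hammersley-Clifford whenever $\cG$ is bipartite and $\cH$ folds to a vertex or an edge. He asked whether the theorem extends beyond bipartite graphs, and which graphs $\cH$ make $\Hom(\cG,\cH)$ Hammersley-Clifford for all bipartite $\cG$ \cite[Section 5]{C}. We answer both questions.

For the first, we show that on any graph a strong config-fold removes from $\Q_X$ one direct factor for each clique. This factor is the corresponding quotient for a configuration space on the common neighbours of the clique (Theorem \ref{thm:formula}). It follows that the theorem of \cite{C}, with its version for invariant cocycles, holds on $\cG$ if and only if the neighbours of every vertex induce a chordal graph (Theorem \ref{thm:chordal}). Thus it holds on all triangle-free graphs and on the kagome lattice, and fails on the triangular lattice. When $\cG$ is not bipartite, a fold of $\cH$ need not be a strong config-fold of $\Hom(\cG,\cH)$, and for such folds there is a further obstruction. Among triangle-free graphs, only the bipartite ones satisfy the theorem for all folds of $\cH$ (Theorem \ref{thm:folds}).

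For the second, we show that the graphs found in \cite{C} are, up to disjoint unions, the only ones (Theorem \ref{thm:targets}). Our counterexamples live on infinite graphs $\cG$, and they have to: there is a graph $\cH$ on nine vertices, with no fold, such that $\Hom(\cG,\cH)$ is Hammersley-Clifford for every finite $\cG$. For finite bipartite $\cG$ we give a necessary and sufficient condition on $\cH$ which can be checked by linear algebra (Theorem \ref{thm:finite}).

Several other results bear on the problem. Moussouris \cite{Mo} gave MRFs with constraints which are not Gibbs. On finite graphs, Geiger, Meek and Sturmfels \cite{GMS} described factorisation algebraically, Kahle and Sullivant \cite{KS} proved it for binary MRFs supported on natural distributive lattices, and on chordal graphs it holds for every support \cite{L}. Chandgotia and Meyerovitch \cite{CM} analysed homomorphisms from $\Z^d$ to cycles, and representations by interactions of longer range are studied in \cite{BGMMT}. Folds go back to the pursuit game of \cite{NW}. Brightwell and Winkler \cite{BW} characterised dismantlable graphs $\cH$ by properties of $\Hom(\cG,\cH)$ holding for all $\cG$, and this was extended to relational structures in \cite{BBDL}. Theorem \ref{thm:targets} is a characterisation of the same kind.

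Section \ref{sec:background} fixes notation and recalls two classical results. Section \ref{sec:folding} defines strong config-folding on an arbitrary graph and prepares the tools. Section \ref{sec:main} states the main results, describes a concrete example and gives the proofs. Section \ref{sec:further} lists what remains open.

\section{Background and Notation}\label{sec:background}

\subsection{Graphs and Folds}
Throughout, $\cG$ is a countable, locally finite, simple graph with vertex set $\V$. We identify a set of vertices with the subgraph it induces. We write $\partial F$ for the set of vertices outside $F$ with a neighbour in $F$, and $D_n(v)$ for the ball of radius $n$ about $v$. A \emph{clique} is a non-empty set $C$ of pairwise adjacent vertices. Its \emph{link} $\lk(C)$ is the finite set of vertices adjacent to every vertex of $C$. A \emph{hole} is an induced cycle of length at least four. A graph is \emph{chordal} if it has no hole, and \emph{locally chordal} if $\lk(v)$ is chordal for every vertex $v$. Locally chordal graphs are called wheel-free in \cite{AKK}.

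The graph $\cH$ is finite and may have loops, and $\Hom(\cG,\cH)$ is the set of maps from $\V$ to the vertices of $\cH$ which preserve adjacency. Let $N(a)$ be the set of neighbours of $a$ in $\cH$. If $a\neq b$ and $N(a)\subset N(b)$, then $a$ \emph{folds into} $b$ and $\cH\setminus\{a\}$ is a \emph{fold} of $\cH$. A graph \emph{folds to} another if a sequence of folds leads from the first to the second. It is \emph{stiff} if it has no fold, and \emph{dismantlable} if it folds to one vertex with a loop. As a graph, an \emph{edge} has two vertices and no loops. A \emph{retraction} is an endomorphism $r$ with $r\circ r=r$, and its image is a \emph{retract}. Every fold is a retract.

\subsection{Markov and Gibbs Cocycles}
We follow \cite{C,CM}. Let $\A$ be a finite alphabet. A closed set $X\subset\A^\V$ is a \emph{topological Markov field} if, whenever $x,y\in X$ agree on $\partial F$ for a finite set $F$, the configuration equal to $x$ on $F$ and to $y$ elsewhere lies in $X$. Supports of MRFs and spaces of homomorphisms are examples.

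A pair of configurations is \emph{asymptotic} if they differ at finitely many sites. Two pairs $(x,y)$ and $(x',y')$ are \emph{Markov-similar for} a finite set $A$ if
$$x=y\ \text{ and }\ x'=y'\ \text{ outside }A,\qquad x=x'\ \text{ and }\ y=y'\ \text{ on }A\cup\partial A.$$
Markov-similarity is preserved if we apply the same map to the symbols of all four configurations. It is also preserved if we compose all four with a homomorphism from a finite graph to $\cG$ (replace $A$ by its preimage), and so if we restrict them to a finite subgraph. We use these facts freely.

A \emph{cocycle} on $X$ is a real function $M$ on its asymptotic pairs with $M(x,z)=M(x,y)+M(y,z)$. It is \emph{Markov} if it takes equal values on Markov-similar pairs. It is \emph{Gibbs} if there is a real function $V$ of patterns on cliques, a \emph{nearest neighbour interaction}, with
$$M(x,y)=\sum_{U\text{ clique}}\big(V(y|_U)-V(x|_U)\big).$$
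Gibbs cocycles are Markov. The logarithms of ratios of conditional probabilities of an MRF form a Markov cocycle on its support. This cocycle is Gibbs exactly when the MRF is a Gibbs state with a nearest neighbour interaction.

Let $\Gamma$ be a group acting on $\cG$ by automorphisms and preserving $X$. Let $\M^\Gamma_X$ be the vector space of $\Gamma$-invariant Markov cocycles and $\Gi^\Gamma_X$ the subspace of cocycles of $\Gamma$-invariant nearest neighbour interactions. Put
$$\Q^\Gamma_X:=\M^\Gamma_X/\Gi^\Gamma_X,$$
omitting $\Gamma$ when it is trivial. Then $X$ is \emph{Hammersley-Clifford} if $\Q_X=0$.

If $f:X\to\R$ depends on finitely many sites, put $df(x,y):=f(y)-f(x)$, and call $f$ Markov or Gibbs if $df$ is. Suppose that $\cG$ is finite. Then every cocycle is of the form $df$, and $f$ is Gibbs exactly when it is a constant plus a sum of functions of the patterns on cliques. By averaging, $\Q^\Gamma_X$ is then the space of invariant Markov functions modulo those which are Gibbs. In particular $\Q_X=0$ implies $\Q_X^\Gamma=0$ on a finite graph.

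\begin{lemma}\label{lem:local}
Let $C$ be a clique, $W=C\cup\lk(C)$, and $Y$ the set of $x\in X$ with a prescribed pattern on $C$. If $f:X\to\R$ depends only on $x|_W$, vanishes outside $Y$ and is Markov on $Y$, then $f$ is Markov on $X$.
\end{lemma}

\begin{proof}
Let $(x,y)$ and $(x',y')$ be Markov-similar for $A$. If $A$ meets $C$, then $W\subset A\cup\partial A$, so $f(x)=f(x')$ and $f(y)=f(y')$. If $A$ misses $W$, then $f(x)=f(y)$ and $f(x')=f(y')$. Otherwise $C\subset\partial A$, so all four configurations lie in $Y$ or none does.
\end{proof}

\subsection{Two Classical Results}
A symbol is \emph{safe} for $X$ if writing it on any set of sites of a configuration in $X$ gives a configuration in $X$.

\begin{thm}\label{thm:classical}
A topological Markov field $X$ on $\cG$ is Hammersley-Clifford if
\begin{enumerate}
\item $X$ has a safe symbol, or
\item $\cG$ is finite and chordal.
\end{enumerate}
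\end{thm}

Part (1) is the Hammersley-Clifford theorem in the form given in \cite[Theorem 3.2]{CM}. Part (2) follows from the theorem that every MRF on a finite chordal graph is a product of functions of the patterns on cliques \cite[Chapter 3]{L}. Indeed, if $f$ is Markov on $X$, then the probability measure on $X$ proportional to $e^f$ is an MRF.

\section{Strong Config-Foldings, Link Spaces and Bipartite Targets}\label{sec:folding}

\subsection{Strong Config-Folding}
Let $X$ be a topological Markov field and let $a,b$ be distinct symbols. We say that $a$ can be \emph{strongly config-folded} into $b$ if the following hold for all $x\in X$ and $v\in\V$ with $x_v=a$.
\begin{enumerate}
\item[(F1)] Changing $x_v$ to $b$ gives a configuration in $X$.
\item[(F2)] Some $y\in X$ equals $x$ on $D_1(v)$ and is identically $b$ on $\partial D_1(v)$.
\end{enumerate}
The topological Markov field $X_a:=X\cap(\A\setminus\{a\})^\V$ is then a \emph{strong config-fold} of $X$, and $X$ is a \emph{strong config-unfold} of $X_a$. If $x\equiv a$ on a set $D$, let $x^D$ be the result of writing $b$ on $D$. Since $X$ is closed, $x^D\in X$ even when $D$ is infinite. Let $\phi:X\to X_a$ be the map which replaces every $a$ by $b$.

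Any symbol can be strongly config-folded into a different safe symbol. The next proposition shows that our definition also includes that of \cite{C}, which is case (1) with $\cG$ bipartite.

\begin{prop}\label{prop:examples}
Conditions (F1) and (F2) hold in each of the following cases.
\begin{enumerate}
\item The graph $\cG$ has no isolated vertex and $X$ is defined by forbidding patterns on vertices and edges. Moreover, whenever $v_1\sim v_2\sim v_3$ and $(a,c)$ occurs in $X$ on $(v_1,v_2)$, the pattern $(b,c)$ occurs on $(v_1,v_2)$, the pattern $(c,b)$ occurs on $(v_2,v_3)$, and the constant pattern $b$ occurs on $\partial D_1(v_1)$.
\item We have $X=\Hom(\cG,\cH)$, the vertex $a$ folds into $b$, and either $\cG$ is bipartite or $b$ has a loop.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (F1) is immediate in both cases. For (F2), let $y=x$ on $D_1(v)$. In case (1), complete $y$ by a configuration of $X$ which is identically $b$ on $\partial D_1(v)$. The edges leaving $D_1(v)$ carry patterns $(x_w,b)$ with $w\sim v$, and these are allowed. In case (2) we may assume that $v$ has a neighbour $w$. If $b$ has a loop, complete $y$ by $b$. If $\cG$ is bipartite, complete it by $b$ on the side of $v$ and by $x_w$ on the other side.
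\end{proof}

\subsection{Link Spaces}
Suppose that $a$ can be strongly config-folded into $b$. Let $\cC$ be the set of cliques on which some $x\in X$ is identically $a$. The \emph{link space} of $C\in\cC$ is
$$X^C:=\{\phi(x)|_{\lk(C)}\ :\ x\in X,\ x\equiv a\text{ on }C\}.$$
It is a configuration space on the finite graph $\lk(C)$. For example, if $X=\Hom(\cG,\cH)$ and $a$ folds into a vertex $b$ with a loop, then completing patterns by $b$ shows that
\begin{equation}\label{eq:homlink}
X^C=\Hom\big(\lk(C),N(a)\setminus\{a\}\big).
\end{equation}

\begin{lemma}\label{lem:surround}
Let $C=\{v_1,\dots,v_k\}\in\cC$ and $W=C\cup\lk(C)$.
\begin{enumerate}
\item If $x\in X$ and $x\equiv a$ on $C$, there are $x=y^0,y^1,\dots,y^k\in X$ such that $y^i=y^{i-1}$ on $D_1(v_i)$ for each $i$, and $y^k\equiv b$ on $\partial W$.
\item There is a map $\iota:X^C\to X$ such that $\iota\alpha$ is identically $a$ on $C$, equals $\alpha$ on $\lk(C)$, and does not depend on $\alpha$ elsewhere.
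\item $X^C$ is a topological Markov field, and $\iota$ preserves Markov-similarity.
\end{enumerate}
\end{lemma}

\begin{proof}
Obtain $y^i$ from $y^{i-1}$ by (F2) at $v_i$. This is possible because no step changes the pattern on $W$. Put $W_i=D_1(v_1)\cap\dots\cap D_1(v_i)$. We claim that $y^i_u=b$ for all $u\in D_2(v_i)\setminus W_i$. If $u\notin D_1(v_i)$, this holds by (F2). Otherwise $i>1$ and $u\in D_2(v_{i-1})\setminus W_{i-1}$, so $y^i_u=y^{i-1}_u=b$ by induction. Since $W_k=W$ and $\partial W\subset D_2(v_k)$, this proves (1).

By (F1) and (1), each $\alpha\in X^C$ extends to a configuration which is $a$ on $C$ and $b$ on $\partial W$. As $X$ is a topological Markov field, these extensions can be given a common pattern outside $W$. This proves (2). If $F\subset\lk(C)$ and $\alpha,\beta$ agree on the boundary of $F$ in $\lk(C)$, then $\iota\alpha,\iota\beta$ agree on its boundary in $\cG$. This gives (3).
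\end{proof}

\subsection{Bipartite Targets}\label{sub:bip}
For a connected graph $\cH$ with at least one edge or loop, define a connected bipartite graph $\B(\cH)$ as follows. If $\cH$ is bipartite, $\B(\cH)=\cH$. Otherwise its vertices are the pairs $(c,i)$ with $c\in\cH$ and $i\in\{0,1\}$, and $(c,0)\sim(d,1)$ when $c\sim d$.

Label the two sides of every bipartite graph by $0$ and $1$, and write $\Hom_+$ for the homomorphisms preserving the labels. The proof of Proposition \ref{prop:examples}(2) applies to these spaces too.

\begin{lemma}\label{lem:transfer}
Let $\cH_1$ be a component of $\cH$, let $\B$ be a retract of $\B(\cH_1)$, and let $\cG$ be connected and bipartite. If some Markov function $f$ on $\Hom_+(\cG,\B)$ is not Gibbs, then $\Hom(\cG,\cH)$ is not Hammersley-Clifford.
\end{lemma}

\begin{proof}
Composing with the retraction extends $f$ to a Markov function on $\Hom_+(\cG,\B(\cH_1))$. After relabelling symbols, this space is a subset of $\Hom(\cG,\cH)$, and membership in it can be read from any one site. Extend $f$ by zero. The result is Markov, because two pairs which are Markov-similar for a set $A\neq\emptyset,\V$ consist of four configurations agreeing on $\partial A\neq\emptyset$. It is not Gibbs, because $f$ is not.
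\end{proof}

Let $\B$ be a finite connected bipartite graph with an edge. Put $\End(\B)=\Hom_+(\B,\B)$, and let $\Aut(\B)$ be the group of its bijective elements. Write $s\simeq s'$ if $s$ and $s'$ are joined by a sequence in $\End(\B)$ whose consecutive terms differ at one vertex. This is a standard notion of homotopy; see \cite{BN,D}. Fix a retraction $\kappa$ of $\B$ onto an edge, so that $\kappa(c)$ depends only on the side of $c$. We need two familiar facts.
\begin{enumerate}
\item[(H1)] If $\B$ is stiff and $s\simeq\id$, then $s=\id$.
\item[(H2)] If the image of $s$ lies in a connected subgraph which folds to an edge, then $s\simeq\kappa$.
\end{enumerate}
For (H1), changing one value of the identity exhibits a fold. For (H2), carry out each fold on the values of $s$, one vertex at a time. Then move the resulting edge to that of $\kappa$, one endpoint at a time.

A \emph{degree} on $\B$ is a Markov function $\lambda$ on the configuration space $\End(\B)$ such that $\lambda(\kappa)=0$, and $\lambda(s)=\lambda(s')$ whenever $s\simeq s'$. The winding number on an even cycle of length at least six is an example. The degrees are the solutions of a finite system of linear equations.

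Let $\cS$ be a connected bipartite graph with an edge, possibly infinite. The graph $\B\otimes\cS$ consists of the pairs $(c,t)$ with $c\in\B$ and $t\in\cS$ on sides with the same label, with coordinatewise adjacency. It is connected and bipartite. The next lemma is the mechanism behind the frozen configurations of \cite{BW}.

\begin{lemma}\label{lem:rigid}
Let $\B$ be stiff, $y\in\Hom_+(\B\otimes\cS,\B)$ and $\alpha\in\Aut(\B)$. Suppose that for some $t\in\cS$ we have $y(c,t)=\alpha(c)$ for all $c$ on the side of $t$. Then the same holds for every $t\in\cS$.
\end{lemma}

\begin{proof}
Let $t'\sim t$. Then $y(c,t')$ is adjacent to $y(d,t)=\alpha(d)$ for all $d\sim c$. So $N(\alpha(c))\subset N(y(c,t'))$, and stiffness gives $y(c,t')=\alpha(c)$.
\end{proof}

\section{The Main Results}\label{sec:main}

\begin{thm}\label{thm:formula}
Let $\cG$ be any graph, $\Gamma$ a group of automorphisms of $\cG$, $X$ a $\Gamma$-invariant topological Markov field, and $X_a$ a strong config-fold of $X$. Then
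$$\Q^\Gamma_X\ \cong\ \Q^\Gamma_{X_a}\times\prod_{C}\Q^{\Gamma_C}_{X^C},$$
where $C$ runs over representatives of the $\Gamma$-orbits in $\cC$, and $\Gamma_C=\{g\in\Gamma: gC=C\}$. The map to the first factor is induced by restriction to $X_a$.
\end{thm}

On a bipartite graph the links have no edges and the extra factors vanish, so we recover the main results of \cite{C}. The formula determines their exact range.

\begin{thm}\label{thm:chordal}
The following are equivalent for a graph $\cG$.
\begin{enumerate}
\item $\cG$ is locally chordal.
\item For all $\Gamma$, $X$ and $X_a$ as in Theorem \ref{thm:formula}, restriction induces an isomorphism $\Q^\Gamma_X\cong\Q^\Gamma_{X_a}$.
\item Strong config-unfolds of Hammersley-Clifford spaces on $\cG$ are Hammersley-Clifford.
\end{enumerate}
If (1) fails, then (3) fails for an unfold $\Hom(\cG,\cH)$ with $\cH$ dismantlable.
\end{thm}

Locally chordal graphs include all triangle-free graphs, their line graphs and all chordal graphs. Some folds need no condition on $\cG$.

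\begin{corollary}\label{cor:adjacent}
If $a$ folds into $b$ in $\cH$ and $a\sim b$, then $\Q^\Gamma_{\Hom(\cG,\cH)}\cong\Q^\Gamma_{\Hom(\cG,\cH\setminus\{a\})}$ for all $\cG$ and $\Gamma$. In particular $\Q^\Gamma_{\Hom(\cG,\cH)}=0$ if $\cH$ is dismantlable and has a loop at every vertex.
\end{corollary}

Say that $\cG$ \emph{respects folds} if, for every $\cH$ and every fold $\cH'$ of $\cH$, the space $\Hom(\cG,\cH)$ is Hammersley-Clifford exactly when $\Hom(\cG,\cH')$ is.

\begin{thm}\label{thm:folds}\leavevmode
\begin{enumerate}
\item A triangle-free graph respects folds if and only if it is bipartite.
\item All finite induced subgraphs of a connected graph respect folds if and only if the graph is bipartite or chordal.
\end{enumerate}
In both cases the failure is witnessed by a dismantlable $\cH$ whose space of homomorphisms is not Hammersley-Clifford.
\end{thm}

Now we fix $\cH$ and let $\cG$ vary.

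\begin{thm}\label{thm:targets}
The following are equivalent for a finite graph $\cH$.
\begin{enumerate}
\item $\Hom(\cG,\cH)$ is Hammersley-Clifford for every bipartite graph $\cG$.
\item Every component of $\cH$ folds to a single vertex, with or without a loop, or to an edge.
\end{enumerate}
If $\cH$ has loops at all of its vertices or at none, these are also equivalent to:
\begin{enumerate}
\item[(3)] $\Hom(\cG,\cH)$ is Hammersley-Clifford for every graph $\cG$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:finite}
Let $\cH$ be connected, with at least one edge or loop. Then $\Hom(\cG,\cH)$ is Hammersley-Clifford for every finite bipartite graph $\cG$ if and only if $\B(\cH)$ has no non-zero degree.
\end{thm}

The last two theorems describe different classes of graphs. Let $\cH$ consist of a cycle $c_0,\dots,c_5$, a vertex $h$ adjacent to every $c_i$, a vertex $p$ adjacent to $c_0,c_1,c_2,c_3$ and a vertex $p'$ adjacent to $c_3,c_4,c_5,c_0$, with loops at all nine vertices. The other neighbours of any vertex induce a path or a cycle on at least four vertices, so $\cH$ is stiff. Hence $\Hom(\cG,\cH)$ fails to be Hammersley-Clifford for some bipartite $\cG$.

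However, $\cH\setminus\{p\}$ is dismantlable: fold $c_1,c_2$ into $h$, then $c_0$ into $c_5$, then everything else into $c_4$. By symmetry so is $\cH\setminus\{p'\}$. Let $r$ and $r'$ be the retractions sending $p$ and $p'$ respectively to $h$. If $\cG$ is finite, then $(x,rx)$ and $(r'x,rr'x)$ are Markov-similar for $x^{-1}(p)$, because $p\not\sim p'$. So every Markov function satisfies
$$f(x)=f(rx)+f(r'x)-f(rr'x),$$
and each term on the right is Gibbs by Corollary \ref{cor:adjacent}. Thus $\Hom(\cG,\cH)$ is Hammersley-Clifford for every finite graph $\cG$.

\subsection{A Concrete Example}\label{sub:example}
We first describe a cocycle which the extra factors in Theorem \ref{thm:formula} detect. Given a finite graph $\K$, form $\K^+$ by adding two non-adjacent vertices $a,b$, joining both to all of $\K$, and putting a loop at $b$. Then $a$ folds into $b$, and $b$ is a safe symbol once $a$ is removed. In particular $\K^+$ is dismantlable. By Theorem \ref{thm:formula}, Theorem \ref{thm:classical}(1) and \eqref{eq:homlink},
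\begin{equation}\label{eq:cone}
\Q_{\Hom(\cG,\K^+)}\cong\prod_{v\in\V}\Q_{\Hom(\lk(v),\K)}.
\end{equation}
This fold also satisfies the three conditions on patterns in Proposition \ref{prop:examples}(1). So the counterexamples it gives do not depend on our reformulation of the definition in \cite{C}.

Let $Z=(z_1,\dots,z_n)$ be a cycle and let $m>2n$. Let $\T_m$ be the graph on $(\Z/m\Z)^2$ in which two points, possibly equal, are adjacent if each coordinate differs by $0$ or $\pm1$. Every $x\in\Hom(Z,\T_m)$ lifts to a closed walk $(p_i,q_i)_{i\in\Z/n\Z}$ in $\Z^2$ with steps in $\{0,\pm1\}^2$, unique up to translation. Twice the signed area it encloses is
\begin{equation}\label{eq:area}
f(x):=\sum_i(p_iq_{i+1}-p_{i+1}q_i).
\end{equation}
The function $f$ is Markov. To see this, take two pairs which are Markov-similar for $A\neq\emptyset,Z$, and lift the four configurations with a common value at a vertex of $\partial A$. As $m>2n$, the lifts agree wherever the configurations do. So the lifted pairs are Markov-similar, and \eqref{eq:area} is a sum over edges.

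On the triangular lattice each $\lk(v)$ is a hexagon, which we orient anticlockwise. Let $f_v(x)=f(x|_{\lk(v)})$ if $x_v=a$, and $f_v(x)=0$ otherwise. By Lemma \ref{lem:local}, $\sum_v df_v$ is a translation-invariant Markov cocycle on $\Hom(\cG,\T_{13}^+)$. The next subsection shows that $f$ is not Gibbs, and hence that this cocycle has no nearest neighbour interaction, invariant or not.

\subsection{Proof of Theorems \ref{thm:formula} and \ref{thm:chordal}}
We use M\"obius inversion, as in Grimmett's proof of the Hammersley-Clifford theorem \cite{G}, but only over the sites carrying $a$. The pull-back by $\phi$ and the reduction to finitely many $a$'s come from \cite{C}. For a function $j_C$ on $X^C$ and $x\in X$, put
$$\hat\jmath_C(x):=\begin{cases}j_C(\phi(x)|_{\lk(C)})&\text{if }x\equiv a\text{ on }C,\\0&\text{otherwise.}\end{cases}$$

\begin{lemma}[Decomposition of Markov cocycles]\label{lem:decomp}
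Let $M_0$ be a Markov cocycle on $X_a$ and, for each $C\in\cC$, let $j_C$ be a Markov function on $X^C$. Then
\begin{equation}\label{eq:decomp}
M(x,y)=M_0(\phi(x),\phi(y))+\sum_{C\in\cC}d\hat\jmath_C(x,y)
\end{equation}
is a Markov cocycle on $X$. Every Markov cocycle on $X$ has exactly one such expression.
\end{lemma}

\begin{proof}
For each asymptotic pair the sum is finite, as $\cG$ is locally finite. The first term is Markov, and so are the others by Lemma \ref{lem:local}.

In any such expression, $M_0$ is the restriction of $M$ to $X_a$. Each $\alpha\in X^C$ extends to some $x\in X$ with $x^{-1}(a)=C$. Then $M(\phi(x),x)$ equals $j_C(\alpha)$ plus terms involving smaller cliques. Uniqueness follows by induction on $|C|$.

For existence, let $M$ be a Markov cocycle and $M_0$ its restriction to $X_a$. If $T$ is a finite non-empty set and $x\equiv a$ on $T$, put
$$J_T(x):=\sum_{D\subset T}(-1)^{|D|}M(x,x^D).$$
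For any $v\in T$, pairing $D$ with $D\cup\{v\}$ gives
\begin{equation}\label{eq:paired}
J_T(x)=\sum_{D\subset T\setminus\{v\}}(-1)^{|D|}M(x^{D\cup\{v\}},x^D).
\end{equation}
Since $M$ is Markov, $J_T(x)$ depends only on $x|_{D_1(v)}$. If some $w\in T$ lies outside $D_1(v)$, then the terms of \eqref{eq:paired} for $D$ and $D\cup\{w\}$ cancel. So $J_T=0$ unless $T$ is a clique.

For a clique $C$ and the sequence in Lemma \ref{lem:surround}(1), we get $J_C(x)=J_C(y^1)=\dots=J_C(y^k)$. Now $y^k$ equals $x$ on $W$ and $b$ on $\partial W$, and $D_1(v_1)\subset W\cup\partial W$. Hence $J_C(x)$ depends only on $x|_W$. Put $j_C(\alpha):=J_C(\iota\alpha)$. By the cocycle identity,
$$j_C(\beta)-j_C(\alpha)=\sum_{D\subset C}(-1)^{|D|}M\big((\iota\alpha)^D,(\iota\beta)^D\big),$$
so $j_C$ is Markov by Lemma \ref{lem:surround}(3).

If $S=x^{-1}(a)$ is finite, M\"obius inversion of the function $T\mapsto M(\phi(x),x^{S\setminus T})$ gives
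$$M(\phi(x),x)=\sum_{\emptyset\neq T\subset S}J_T(x^{S\setminus T})=\sum_{C\in\cC}\hat\jmath_C(x).$$
So \eqref{eq:decomp} holds for asymptotic pairs with finitely many $a$'s. Any pair differing on a finite set $F$ is Markov-similar to such a pair, obtained by replacing the $a$'s outside $F\cup\partial F$ by $b$'s. Both sides of \eqref{eq:decomp} are Markov, so it holds for all asymptotic pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
The correspondence in Lemma \ref{lem:decomp} is linear. By uniqueness, $M$ is $\Gamma$-invariant exactly when $M_0$ is invariant and $j_{gC}(g\alpha)=j_C(\alpha)$ for all $g$, $C$ and $\alpha$. Such a family $(j_C)$ amounts to one $\Gamma_C$-invariant Markov function for each representative $C$. It remains to show that an invariant $M$ lies in $\Gi^\Gamma_X$ if and only if $M_0\in\Gi^\Gamma_{X_a}$ and every $j_C$ is Gibbs.

If $M$ has an invariant interaction $V$, then so has $M_0$, and
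$$J_C(x)=\sum_{U\text{ clique}}\ \sum_{D\subset C}(-1)^{|D|}V(x^D|_U).$$
The inner sum vanishes unless $C\subset U$, in which case $U\setminus C$ is empty or a clique of $\lk(C)$. So $j_C$ is Gibbs.

Conversely, let $V_0$ be an invariant interaction for $M_0$. Write $j_C(\alpha)=\sum_UV_C(\alpha|_U)$, where $U$ runs over the empty set and the cliques of $\lk(C)$. For each representative $C$, average $V_C$ over the finite group through which $\Gamma_C$ acts on $\lk(C)$, and transport the result to the other cliques in the orbit. Then
$$V(x|_U):=V_0(\phi(x)|_U)+\sum_{\substack{\emptyset\neq C\subset U\\ x\equiv a\text{ on }C}}V_C(\phi(x)|_{U\setminus C})$$
is an invariant nearest neighbour interaction, and by \eqref{eq:decomp} its cocycle is $M$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:adjacent}]
Since $b\in N(a)\subset N(b)$, the vertex $b$ has a loop and is a safe symbol for each link space \eqref{eq:homlink}. Apply Theorems \ref{thm:formula} and \ref{thm:classical}(1). If $a$ has a loop, then $a\in N(a)\subset N(b)$, so the hypothesis $a\sim b$ is automatic.
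\end{proof}

It is known that every finite non-chordal graph carries an MRF which does not factorise; see \cite[Section 1]{KS}. We need one whose support is a space of homomorphisms.

\begin{lemma}\label{lem:nonchordal}
For every finite non-chordal graph $\cL$ there is a finite graph $\K$ such that $\Hom(\cL,\K)$ is not Hammersley-Clifford.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If some $\lk(v)$ is not chordal, apply \eqref{eq:cone}. So assume that $\cL$ is locally chordal, and let $Z=(z_1,\dots,z_n)$ be a hole.

We first construct an antisymmetric real function $\omega$ on oriented edges whose sum is $0$ around every triangle and $1$ around $Z$. (The analogous fact modulo $2$ is in \cite{AKK}.) Define $\omega$ on $Z$, and add the other vertices one at a time. The neighbours of a new vertex $u$ among the old vertices induce a chordal graph, in which every cycle is a sum of oriented triangles. So $\omega(w,w')=t(w')-t(w)$ on this graph for some function $t$, and we set $\omega(u,w)=t(w)$. We also put $\omega(u,u)=0$.

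Let $\K=\T_m$ with $m>2n$. The function \eqref{eq:area}, applied to $x|_Z$, is Markov on $\Hom(\cL,\K)$. Suppose that it is Gibbs, say $f(x)=\sum_UV_U(x|_U)$. By averaging, we may assume that each $V_U$ is invariant under the translations of $\K$.

Every map $x=(p,q)$ from $\cL$ to $\{0,1\}^2$ is a homomorphism. A function of such maps is a unique linear combination of the monomials $p^Sq^T=\prod_{u\in S}p_u\prod_{w\in T}q_w$. Write $V_U=\sum_{S,T\subset U}c_{S,T}\,p^Sq^T$. By invariance, $V_U$ takes the same value at $p\equiv0$ and $p\equiv1$, for each $q$, and likewise with $p$ and $q$ exchanged. Thus
\begin{equation}\label{eq:zero}
\sum_{S\neq\emptyset}c_{S,T}=0\ \text{ for each }T,\qquad\sum_{T\neq\emptyset}c_{S,T}=0\ \text{ for each }S.
\end{equation}

Define a linear functional $\Omega$ as follows. If $S,T$ are non-empty and $S\cup T$ is a clique, let $\Omega(p^Sq^T)$ be the mean of $\omega$ over $S\times T$. Otherwise let it be $0$. On a clique $U$ we have $\omega(u,w)=t(w)-t(u)$ for some $t$. So for non-empty $S,T\subset U$, the number $\Omega(p^Sq^T)$ is the mean of $t$ on $T$ minus its mean on $S$. By \eqref{eq:zero}, $\Omega(V_U)=0$ for every $U$. But \eqref{eq:area} gives $\Omega(f)=2\sum_i\omega(z_i,z_{i+1})=2$, a contradiction.
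\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chordal}]
If (1) holds, the link of every clique is finite and chordal. So (2) follows from Theorem \ref{thm:formula}, Lemma \ref{lem:surround}(3) and Theorem \ref{thm:classical}(2). Clearly (2) implies (3). If some $\lk(v)$ is not chordal, choose $\K$ for it by Lemma \ref{lem:nonchordal}. By \eqref{eq:cone}, $\Hom(\cG,\K^+)$ is not Hammersley-Clifford, although it has a strong config-fold with a safe symbol.
\end{proof}

\subsection{Proof of Theorem \ref{thm:folds}}

\begin{lemma}[A winding obstruction]\label{lem:wind}
Let $w_1,w_2$ lie in different components of $\lk(v)$, and let $P$ be a path from $w_1$ to $w_2$ in a ball $D_R(v)$. Suppose that no endomorphism of $D_R(v)$ fixing $v$ sends a vertex of $P$ to $v$. Then $\Hom(\cG,\cH)$ is not Hammersley-Clifford for some dismantlable $\cH$.
\end{lemma}

\begin{proof}
Fix $m>2|P|$. Let $\cH_0$ have a vertex $a$ and vertices $(u,t)$ for $u\in D_R(v)\setminus\{v\}$ and $t\in\Z/m\Z$. Join $(u,t)$ to $(u',t')$ if $u\sim u'$ and $t-t'\in\{0,\pm1\}$, and join it to $a$ if $u\sim v$. Then $(u,t)\mapsto u$, $a\mapsto v$ is a homomorphism $\cH_0\to D_R(v)$.

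Let $\cH$ have vertices $(c,i)$ for $c\in\cH_0$ and $0\le i\le R$, with $(c,i)\sim(c',i')$ if $c\sim c'$ and $|i-i'|\le1$. Add a vertex $\star$ with a loop, adjacent to every $(c,R)$. We can fold each $(c,i)$ into $(c,i+1)$ for $i=0,\dots,R-1$ in turn, and then each $(c,R)$ into $\star$. So $\cH$ is dismantlable.

Suppose that $x\in\Hom(\cG,\cH)$ has $x_v=(a,0)$. Then $x$ avoids $\star$ on $D_R(v)$, so it projects to an endomorphism of $D_R(v)$ fixing $v$. By hypothesis, $x_u$ therefore has a coordinate $t_u\in\Z/m\Z$ for each $u\in P$. Let $f(x)$ be the sum of the increments of $t_u$ along $P$, each taken in $\{0,\pm1\}$. This is the integer of least absolute value congruent to $t_{w_2}-t_{w_1}$, so it depends only on $x|_{D_1(v)}$. Put $f(x)=0$ if $x_v\neq(a,0)$. By Lemma \ref{lem:local}, $f$ is Markov.

Let $F$ be the component of $w_2$ in $\lk(v)$. Given $t\in\Z/m\Z$ and $\epsilon\in\{0,1\}$, define a homomorphism $x$ by
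$$x_u=\begin{cases}(a,0)&\text{if }u=v,\\ ((u,t+\epsilon),1)&\text{if }u\in F,\\ ((u,t),\operatorname{dist}(u,v))&\text{for the other }u\in D_R(v),\\ \star&\text{otherwise.}\end{cases}$$
Changing $x_v$ to $(a,1)$ gives a homomorphism $\tilde x$ with $df(\tilde x,x)=\epsilon$. A clique containing $v$ either lies in $F\cup\{v\}$ or misses $F$. So if $f$ were Gibbs, there would be real functions $g,h$ on $\Z/m\Z$ with $\epsilon=g(t)+h(t+\epsilon)$ for all $t$ and $\epsilon$. Then $h(t+1)-h(t)=1$ for all $t\in\Z/m\Z$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:folds}]
Bipartite graphs respect folds by Proposition \ref{prop:examples} and Theorem \ref{thm:chordal}, and finite chordal graphs do by Theorem \ref{thm:classical}. If $\cG$ respects folds, then $\Hom(\cG,\cH)$ is Hammersley-Clifford for every dismantlable $\cH$. So it remains to find the counterexamples.

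(1) Let $Z$ be a shortest odd cycle in a triangle-free graph, and let $v\in Z$. An endomorphism of a ball containing $Z$ is injective on $Z$, since otherwise there would be a shorter odd cycle. Apply Lemma \ref{lem:wind} with $P=Z\setminus\{v\}$.

(2) Let $\cG$ be connected, and neither bipartite nor chordal. If it has an odd hole, apply (1) to the hole. If some vertex is adjacent to a whole hole, apply Theorem \ref{thm:chordal} to the subgraph they induce. So assume that neither happens. Then $\cG$ contains both a triangle and a hole.

In a finite connected graph $\cG'$ with a triangle, let $\delta(u)$ be the distance from $u$ to the nearest vertex lying on a triangle. Endomorphisms do not increase $\delta$. We will find an induced subgraph $\cG'$ with a hole $Z$ and a non-empty proper arc $I\subset Z$ such that
\begin{equation}\label{eq:arc}
\delta\text{ is constant on }I,\text{ and the vertices of }Z\setminus I\text{ have degree two in }\cG'.
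\end{equation}
This suffices. Indeed, let $v\in Z$ be farthest from $I$. Every other vertex of $Z$ is adjacent to $v$ or has a smaller value of $\delta$. So Lemma \ref{lem:wind} applies to $\cG'$, with $P=Z\setminus\{v\}$ and $R$ large.

Suppose first that an edge of a hole $Z$ lies on a triangle, with third vertex $t$. If the neighbours of $t$ on $Z$ form a single arc $I$, take $\cG'=Z\cup\{t\}$. Otherwise orient $Z$, let $p,q$ be the last two vertices of a maximal arc of at least two neighbours of $t$, and let $r$ be the next neighbour of $t$ after $q$. As $r$ belongs to another maximal arc, it is adjacent to neither $p$ nor $q$. So $t$ and the arc from $q$ to $r$ form a hole, on which the neighbours of $p$ are exactly $t$ and $q$. This is the case just treated.

Suppose now that no edge lies on both a hole and a triangle. Splitting along chords writes any cycle as a sum modulo $2$ of triangles and holes. The sum of the triangles and the sum of the holes are edge-disjoint even subgraphs of the cycle, so one of them is empty. Hence if one edge of a cycle lies on a hole, all its edges lie on holes.

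Choose a hole $Z$ and a triangle $T$ at minimal distance, and a shortest path $P'$ between them, starting at $z_0\in Z$. Put $\cG'=Z\cup P'\cup T$ and $I=\{z_0\}$. Suppose that some $z\in Z\setminus I$ has a neighbour $u\in\cG'\setminus Z$. Form a cycle by going from $z$ to $z_0$ along $Z$, then to $u$ along $P'$ and (if $u\notin P'$) one edge of $T$, and then back to $z$. All its edges lie on holes, so it uses no edge of $T$. Thus $u\in P'$ lies on a hole closer to $T$ than $Z$ is. This contradiction proves \eqref{eq:arc}.
\end{proof}

\subsection{Proof of Theorems \ref{thm:targets} and \ref{thm:finite}}
We use the notation of Subsection \ref{sub:bip}; all homomorphisms to $\B$ preserve sides. Let $\B$ be stiff and not an edge. Its side $\B_0$ then has $n\ge2$ vertices, since a star folds to an edge. Write $\B^k=\B\otimes\dots\otimes\B$ for the $k$-fold product.

Let $m>n$. For a permutation $\sigma$ of $\{1,\dots,m\}$, let $P_\sigma\cong\B^m$ be the subgraph of $\B^{2m}$ induced by the vertices $(u_1,\dots,u_m,u'_1,\dots,u'_m)$ with $u'_{\sigma(i)}=u_i$ for all $i$. Let $\cG_m$ be the union of these subgraphs, so that each edge of $\cG_m$ lies in some $P_\sigma$. Every $P_\sigma$ contains the diagonal copy of $\B$, so $\cG_m$ is connected and bipartite.

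The coordinates $u_i$ and $u_i'$ define homomorphisms $\pi_i,\pi'_i:\cG_m\to\B$. On each $P_\sigma$ the two lists $(\pi_i)$ and $(\pi'_i)$ agree up to order. Therefore every Gibbs cocycle $M$ satisfies
\begin{equation}\label{eq:balance}
\sum_{i=1}^mM(\pi'_i,\pi_i)=0.
\end{equation}

Let $R_j\subset\cG_m$ consist of the vertices with $u_1=u'_j=c$ and all other coordinates equal to $t$, for some $c$ and $t$. The coordinates $(c,t)$ identify $R_j$ with $\B^2$. It contains the diagonal, and it lies in $P_\sigma$ whenever $\sigma(1)=j$. Each coordinate map other than $\pi_1$ equals $t$ on some $R_j$. So $\pi_1$ is the only coordinate map of the form $\alpha\pi_1$ with $\alpha\in\Aut(\B)$. We will violate \eqref{eq:balance} with a Markov function supported on the maps $\alpha\pi_1$.

\begin{lemma}[Propagation]\label{lem:prop}
Let $y\in\Hom_+(\cG_m,\B)$ and $\alpha\in\Aut(\B)$. If $y=\alpha\pi_1$ on $R_j$ for $n$ values of $j$, then $y=\alpha\pi_1$ on $\cG_m$.
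\end{lemma}

\begin{proof}
Let $J$ be the set of these $n$ values. Lemma \ref{lem:rigid}, applied to $P_\sigma\cong\B\otimes\B^{m-1}$, gives $y=\alpha\pi_1$ on $P_\sigma$ whenever $\sigma(1)\in J$. These subgraphs contain every vertex of $\cG_m$ with $u_1=u'_j$ for some $j\in J$.

Now let $\sigma(1)\notin J$. Choose $u_2,\dots,u_m\in\B_0$ so that $\{u_{\sigma^{-1}(j)}:j\in J\}=\B_0$. For every $u_1\in\B_0$, the corresponding vertex of $P_\sigma$ has $u_1=u'_j$ for some $j\in J$, so $y$ sends it to $\alpha(u_1)$. Lemma \ref{lem:rigid} gives $y=\alpha\pi_1$ on this $P_\sigma$ too.
\end{proof}

For $z\in\Hom_+(\B^2,\B)$ and $s\in\End(\B)$, let $z[s]$ be the endomorphism $c\mapsto z(c,s(c))$. If $s\simeq s'$, then $z[s]\simeq z[s']$. By Lemma \ref{lem:rigid},
\begin{equation}\label{eq:slice}
z[\kappa]=\alpha\in\Aut(\B)\quad\text{implies}\quad z(c,t)=\alpha(c)\text{ for all }(c,t).
\end{equation}

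The next lemma is the main step. Its proof combines the iteration of binary operations, a standard device in the algebraic study of constraint satisfaction (see \cite{Br}), with the robber's strategy in the game of \cite{NW}.

\begin{lemma}[Disjoint modifications of a projection]\label{lem:key}
Suppose that $\B$ is stiff and that all its proper retracts fold to an edge. Let $y,z\in\Hom_+(\B^2,\B)$ satisfy:
\begin{enumerate}
\item $y(c,c)=c$ for all $c$, but $y(c,t)\neq c$ for some $(c,t)$;
\item $z(c,t)=c$ whenever $y(c,t)\neq c$.
\end{enumerate}
Then there is $\beta\in\Aut(\B)$ with $z(c,t)=\beta(c)$ for all $(c,t)$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:slice}, $z[\kappa]$ is not bijective, so some power $z[\kappa]^k$ is a retraction onto a proper retract. Replace each map $z(\cdot,t)$ by its $k$th iterate. The new $z$ is a homomorphism satisfying (2), and now $z[\kappa]\simeq\kappa$ by (H2). Hence $s\simeq\kappa$ implies $z[s]\simeq\kappa$.

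Next we iterate in the second variable. Write $z_c=z(c,\cdot)$, and choose $\ell\ge1$ with $z_c^{2\ell}=z_c^\ell$ for all $c$. Define homomorphisms
$$w(c,t):=z_c^\ell(t),\qquad \tilde y(c,t):=y(c,w(c,t)).$$
The map $w[\kappa]$ is obtained from $\kappa$ by applying $s\mapsto z[s]$ a total of $\ell$ times. So $w[\kappa]\simeq\kappa$, and $\tilde y[\kappa]=y[w[\kappa]]\simeq y[\kappa]$. By (1) and \eqref{eq:slice} we have $y[\kappa]\neq\id$, so $\tilde y[\kappa]\neq\id$ by (H1). Thus one of the sets
$$E_c:=\{t:\tilde y(c,t)\neq c\}$$
is non-empty.

Let $t\in E_c$. By (2), $z_c^{\ell+1}(t)=z(c,w(c,t))=c$. It follows that
$$w(c,t)=z_c^{2\ell}(t)=z_c^{\ell-1}(c),\qquad w(c,c)=z_c^{2\ell+1}(t)=z_c^{\ell+1}(t)=c.$$
The first identity shows that $\tilde y(c,\cdot)$ takes a single value $c^*\neq c$ on $E_c$. The second, with (1), shows that $c\notin E_c$.

Since $\B$ is stiff, $c$ has a neighbour $d$ which is not adjacent to $c^*$. If $t\in E_c$ and $t'\sim t$, then $\tilde y(d,t')\sim c^*$, so $t'\in E_d$. Hence $E_d$ contains every neighbour of every vertex of $E_c$. Repeating this, we find for each $i$ a vertex $e$ such that $E_e$ contains the endpoints of all walks of length $i$ from $t$. For large $i$ these endpoints fill a side of $\B$, so $e\in E_e$. This contradicts the previous paragraph, applied to $e$.
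\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:targets}]
Assume (2). For connected $\cH$, statement (1) is in \cite{C}. In general, Theorem \ref{thm:chordal} reduces (1) to the case where each component of $\cH$ is a vertex or an edge. If all vertices of $\cH$ have loops, Corollary \ref{cor:adjacent} reduces (3) to the same case.

In that case a homomorphism is determined on each component of $\cG$ by its value at one site. So an asymptotic pair differs only on finitely many finite components. As these have empty boundary, a Markov cocycle is a sum of terms $df_F$, one for each finite component $F$, where $f_F$ depends on one site of $F$. It is therefore Gibbs. If $\cH$ has no loops, then (2) makes it bipartite, so $\Hom(\cG,\cH)$ is empty unless $\cG$ is bipartite, and (3) follows from (1). Clearly (3) implies (1).

Now assume that (2) fails. By Theorem \ref{thm:chordal} we may fold $\cH$ until it has a stiff component $\cH_1$ which is neither a vertex nor an edge. Then $\B(\cH_1)$ is stiff and is not an edge. Among its retracts which do not fold to an edge, let $\B$ have the fewest vertices. Every proper retract of $\B$ folds to an edge, and so $\B$ is stiff.

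Take $m=2n$, and let $\cS$ be a one-way infinite path. Form $\cG$ from $\cG_m$ and the \emph{tail} $\B\otimes\cS$ by identifying the diagonal of $\cG_m$ with the copy of $\B$ over the first edge of $\cS$. This graph is connected and bipartite, and has bounded degree. Lemma \ref{lem:rigid}, applied on the tail first to $x$ and then to $y$, gives:
\begin{equation}\label{eq:tail}
\text{if $x=\alpha\in\Aut(\B)$ on the diagonal, then so is every $y$ asymptotic to $x$.}
\end{equation}
For $x\in\Hom_+(\cG,\B)$, put $f(x)=1$ if $x=\alpha\pi_1$ on $\cG_m$ for some $\alpha\in\Aut(\B)$, and $f(x)=0$ otherwise. By Lemma \ref{lem:transfer} it suffices to show that $f$ is Markov and not Gibbs.

Extend each coordinate map to the tail by the projection to $\B$. The extensions agree on the tail, so \eqref{eq:balance} holds for every Gibbs cocycle on $\Hom_+(\cG,\B)$. For $df$ the sum is $1$. Hence $f$ is not Gibbs.

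Let $(x,y)$ and $(x',y')$ be Markov-similar. By symmetry, to prove that $f$ is Markov it is enough to show that $f(x)=1$ and $f(y)=0$ imply $f(x')=1$ and $f(y')=0$. Composing all four configurations with an automorphism, we may assume that $x=\pi_1$ on $\cG_m$. By \eqref{eq:tail}, $y$ is the identity on the diagonal. By Lemma \ref{lem:prop}, there are at least $n$ values of $j$ for which $y|_{R_j}\neq\pi_1|_{R_j}$.

At every site where $y$ differs from $x$ we have $x'=x$ and $y'=y$. So for each of these $j$, Lemma \ref{lem:key} applies to $y|_{R_j}$ and $x'|_{R_j}$, and gives $x'=\beta\pi_1$ on $R_j$ with $\beta\in\Aut(\B)$. Here $\beta$ is the restriction of $x'$ to the diagonal, so it does not depend on $j$. By Lemma \ref{lem:prop}, $x'=\beta\pi_1$ on $\cG_m$, and $f(x')=1$. Finally $y'$ equals $\beta$ on the diagonal by \eqref{eq:tail}, and it differs from $x'$ somewhere on $\cG_m$. So $f(y')=0$.
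\end{proof}

On a finite graph there is no tail to hold the diagonal fixed. Instead we weight the maps $\alpha\pi_1$ by a degree.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that $\B=\B(\cH)$ has no non-zero degree; in this half of the proof $\B$ need not be stiff. A Markov function is a sum over the components of $\cG$, so we may take $\cG$ connected. Then $\Hom(\cG,\cH)$ consists of one or two spaces of the form $X=\Hom_+(\cG,\B)$, which are distinguished by the value at any site. So it suffices to show that a Markov function $f$ on $X$ is Gibbs. For a homomorphism $s$ into $\B$, write $f_s(x)=f(s\circ x)$.

Let $s,s'\in\End(\B)$ differ only at $b$. Form $\B'$ by adding to $\B$ a vertex $a$ with the same neighbours as $b$, and extend $s$ to $\bar s:\B'\to\B$ by $\bar s(a)=s'(b)$. On $\Hom_+(\cG,\B')$ the function $f_{\bar s}-f_{\bar s}\circ\phi$ is Markov and vanishes on the strong config-fold $X$. By Theorem \ref{thm:chordal} it is Gibbs. Restricting it to the configurations without $b$, and renaming $a$ as $b$, shows that $f_{s'}-f_s$ is Gibbs.

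Let $\Lambda$ be a linear functional on $\R^X$ which vanishes on Gibbs functions, and put $\lambda(s)=\Lambda(f_s)$. We have shown that $\lambda$ is constant on homotopy classes. It vanishes at $\kappa$, since $f_\kappa$ is constant. It is Markov, since it is a linear combination of the Markov functions $s\mapsto f(s\circ x)$. So $\lambda$ is a degree, and $\Lambda(f)=\lambda(\id)=0$. As $\Lambda$ was arbitrary, $f$ is Gibbs.

Conversely, suppose that $\B(\cH)$ has a non-zero degree. Let $\B$ be a smallest retract whose space $\mathbf D$ of degrees is non-zero. If $\lambda\in\mathbf D$, and $q:\B\to\B'$ and $p:\B'\to\B$ are homomorphisms, then $s\mapsto\lambda(p\circ s\circ q)$ is a degree on $\B'$. For homotopy invariance, note that changing $s$ at one vertex changes $p\circ s\circ q$ on an independent set, which can be done one vertex at a time.

Thus $(\rho(s)\lambda)(p):=\lambda(p\circ s)$ defines a representation $\rho$ of the monoid $\End(\B)$ on $\mathbf D$. Its trace $\chi(s)=\operatorname{tr}\rho(s)$ is a linear combination of functions $s\mapsto\lambda(p\circ s)$, so it is a degree. Also $\chi(\id)=\dim\mathbf D>0$.

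If $s$ is not bijective, then some power of $s$ is a retraction $r$ onto a proper retract $\B'$. By minimality the degrees $s'\mapsto\lambda(p\circ s'\circ r)$ on $\B'$ vanish, so $\rho(r)=0$. Hence $\rho(s)$ is nilpotent and $\chi(s)=0$. So $\chi$ is supported on $\Aut(\B)$. A fold would give a non-bijective map homotopic to the identity, so $\B$ is stiff. It is not an edge, since $\chi(\id)\neq\chi(\kappa)$.

Take $m>4n|\Aut(\B)|$. On $\Hom_+(\cG_m,\B)$ put $f(\alpha\pi_1)=\chi(\alpha)$ for $\alpha\in\Aut(\B)$, and $f=0$ elsewhere. For $df$ the sum in \eqref{eq:balance} is $\chi(\id)\neq0$, so $f$ is not Gibbs.

Let $s_j(x)=(x|_{R_j})[\kappa]$. Each function $x\mapsto\chi(s_j(x))$ is Markov. If $x=\alpha\pi_1$, then $s_j(x)=\alpha$ for all $j$. For any other $x$, by \eqref{eq:slice} and Lemma \ref{lem:prop}, each automorphism equals $s_j(x)$ for fewer than $n$ values of $j$. In both cases $f(x)=\chi(s_j(x))$ for all but at most $n|\Aut(\B)|$ values of $j$. So on any four configurations $f$ agrees with a Markov function, and hence $f$ is Markov. Lemma \ref{lem:transfer} completes the proof.
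\end{proof}

\section{Further Directions}\label{sec:further}
\begin{enumerate}
\item Theorem \ref{thm:folds} does not decide whether a given graph with triangles respects folds. Such a graph must be locally chordal and must avoid the obstruction in Lemma \ref{lem:wind}. What is the exact condition?
\item Let $\cH$ have loops at some but not all of its vertices. When is $\Hom(\cG,\cH)$ Hammersley-Clifford for every graph $\cG$? The graphs $\T_m^+$ show that dismantlability is not enough.
\item In Theorem \ref{thm:targets} the counterexample $\cG$ depends on $\cH$. We have not classified the graphs $\cH$ for a fixed graph such as $\Z^2$, which is the other part of the second question in \cite{C}.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{AKK} T. Abrishami, P. Knappe and J. Kobler, \emph{Locally chordal graphs}, arXiv:2501.17320.
\bibitem{BGMMT} S. Barbieri, R. G\'omez, B. Marcus, T. Meyerovitch and S. Taati, \emph{Gibbsian representations of continuous specifications: the theorems of Kozlov and Sullivan revisited}, Comm. Math. Phys. 382 (2021); arXiv:2001.03880.
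\bibitem{Br} Z. Brady, \emph{Notes on CSPs and polymorphisms}, arXiv:2210.07383.
\bibitem{BN} R. C. Brewster and J. A. Noel, \emph{Mixing homomorphisms, recolourings, and extending circular precolourings}, J. Graph Theory 80 (2015); arXiv:1412.3493.
\bibitem{BBDL} R. Brice\~no, A. Bulatov, V. Dalmau and B. Larose, \emph{Dismantlability, connectedness, and mixing in relational structures}, J. Combin. Theory Ser. B 147 (2021); arXiv:1901.04398.
\bibitem{BW} G. R. Brightwell and P. Winkler, \emph{Gibbs measures and dismantlable graphs}, J. Combin. Theory Ser. B 78 (2000), 141--166.
\bibitem{C} N. Chandgotia, \emph{Generalisation of the Hammersley-Clifford theorem on bipartite graphs}, Trans. Amer. Math. Soc. 369 (2017), 7107--7137; arXiv:1406.1849.
\bibitem{CM} N. Chandgotia and T. Meyerovitch, \emph{Markov random fields, Markov cocycles and the 3-colored chessboard}, Israel J. Math. 215 (2016); arXiv:1305.0808.
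\bibitem{D} A. Dochtermann, \emph{Hom complexes and homotopy theory in the category of graphs}, European J. Combin. 30 (2009); arXiv:math/0605275.
\bibitem{GMS} D. Geiger, C. Meek and B. Sturmfels, \emph{On the toric algebra of graphical models}, Ann. Statist. 34 (2006), 1463--1492.
\bibitem{G} G. R. Grimmett, \emph{A theorem about random fields}, Bull. London Math. Soc. 5 (1973), 81--84.
\bibitem{HC} J. M. Hammersley and P. Clifford, \emph{Markov fields on finite graphs and lattices}, manuscript, 1971.
\bibitem{KS} T. Kahle and S. Sullivant, \emph{Lattice supported distributions and graphical models}, arXiv:2411.03139.
\bibitem{L} S. L. Lauritzen, \emph{Graphical Models}, Oxford University Press, 1996.
\bibitem{Mo} J. Moussouris, \emph{Gibbs and Markov random systems with constraints}, J. Statist. Phys. 10 (1974), 11--33.
\bibitem{NW} R. Nowakowski and P. Winkler, \emph{Vertex-to-vertex pursuit in a graph}, Discrete Math. 43 (1983), 235--239.
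\end{thebibliography}

\end{document}
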